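\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem{ex}[prop]{Example}
\numberwithin{equation}{section}

\newcommand{\pr}{\noindent{\em Proof:\ }}
\newcommand{\qed}{\hfill\vrule height 5pt width 5pt depth 0pt\smallskip}
\newcommand{\ot}{\otimes}
\newcommand{\di}{_{(1)}}
\newcommand{\dii}{_{(2)}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\Co}{\operatorname{Co}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Hb}{\overline{H}}
\newcommand{\p}{\mathfrak p}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}

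\begin{document}

\title{\bf The Nichols-Zoeller theorem for Hopf algebroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A finite dimensional Hopf algebra is free over each of its Hopf subalgebras.
We decide whether this theorem of Nichols and Zoeller extends to finitely
generated projective Hopf algebroids over a non-commutative base.

In general it does not. Over every field we construct a finite dimensional
Frobenius Hopf algebroid which is not flat over a Hopf subalgebroid having the
same base.

It does extend to Hopf algebroids which are free over their base, if the base
is noetherian, satisfies a polynomial identity or has subexponential growth.
Such a Hopf algebroid is a projective generator over every Hopf subalgebroid.
The rank of a free subalgebroid divides its rank, and over an artinian base it
is a free module over such a subalgebroid. The projectivity statement holds
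also for all finitely generated projective Hopf algebroids over commutative
rings and Azumaya algebras. A step in the proof shows that a noetherian base
of a finitely generated projective bialgebroid has to satisfy a polynomial
identity.

As an application, a Galois correspondence is obtained for the Hopf algebroids
in the positive result. It is shown to break down for the counterexample.
\end{abstract}

\section{Introduction}

Let $K$ be a Hopf subalgebra of a finite dimensional Hopf algebra $H$. By the
theorem of Nichols and Zoeller \cite{NZ}, $H$ is a free $K$-module, so that
$\dim K$ divides $\dim H$. This Hopf algebraic form of Lagrange's theorem is
also what makes Galois theory compatible with subobjects. If $H$ acts on an
algebra $A$, and $A^H\subset A$ is a faithfully flat Galois extension, then it
guarantees that $A^K\subset A$ is one as well.

The theorem was extended to quasi-Hopf algebras by Schauenburg
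\cite{Sch:quasi}, and to coideal subalgebras by Skryabin \cite{Sk}. Etingof
and Ostrik proved that a surjective functor between finite tensor categories
preserves projective objects (\cite{EO}, Theorem 2.5). The multitensor version
of their result \cite{EGNO} covers weak Hopf algebras. In the commutative
setting, the related flatness statements come from the theory of quotients by
finite flat groupoids \cite{SGA}. Flatness over a finite dimensional Hopf
subalgebra can fail, but only inside an infinite dimensional Hopf algebra
\cite{Sk:fail}.

The symmetry of a depth two ring extension is a bialgebroid whose base is the
centralizer of the extension \cite{KSz}. For a Frobenius extension it is a
Hopf algebroid \cite{BSz}. The corresponding Galois theory was developed by
Kadison \cite{Kad}, B\"ohm \cite{B}, and B\'alint and Szlach\'anyi
\cite{BalSz}. In particular, \cite{B} contains a Kreimer-Takeuchi type theorem
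and a Morita theoretic description of Galois extensions by a fixed finitely
generated projective Hopf algebroid. In order to pass from a Hopf algebroid to
its subalgebroids one needs a Nichols-Zoeller theorem. For a general base we
know neither a proof nor a counterexample in the literature. The arguments
quoted above do not apply: the finitely generated modules need not have duals,
the algebras need not be artinian or self-injective, and the rank over the
base may vary from point to point.

In the present paper we show that the theorem is false for finitely generated
projective Hopf algebroids and true for free ones, the latter under a mild
finiteness condition on the base. For ordinary Hopf algebras our proof of
projectivity is very short. Put $d=\dim H$ and $e=\dim K$, and let $N$ be a
finite dimensional right $K$-module. A tensor product of $K$-modules is
projective as soon as one factor is $K$. Hence there is an injection
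$$\Tor^K_1(N,H)^{d^n}\ \simeq\ \Tor_1^K(N,H^{\ot (n+1)})\ \hookrightarrow\
\Tor_1^K(N,(H/K)^{\ot (n+1)}).$$
The dimension on the right is $O((d-e)^n)$, so $\Tor_1^K(N,H)=0$. This
comparison of growth rates is a relative of the Frobenius-Perron argument in
\cite{EO}, and of the study of the non-projective part of tensor powers by
Benson and Symonds \cite{BenSy}.

In Section \ref{sec:base} we show that the existence of a finitely generated
projective bialgebroid imposes a polynomial identity on the prime factors of
the base, provided that they satisfy the strong rank condition. This permits
us to test projectivity on finite dimensional modules.

In Section \ref{sec:NZ} the number $d$ is replaced by a function on the finite
dimensional modules of the base, the {\em order} of the Hopf algebroid. We
prove that the obstruction to projectivity has strictly smaller order than the
module on which it is tested. This leads to our main positive result, Theorem
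\ref{main}.

In Section \ref{sec:counter} it is shown that the obstruction does occur
(Theorem \ref{counter}). The base of the counterexample is the Auslander
algebra of any non-semisimple Hopf algebra of finite representation type. Our
smallest example has dimension $163$, with a subalgebroid of dimension $82$
and a base of dimension $5$.

In Section \ref{sec:Galois} both results are translated to Galois theory.

\smallskip

All algebras are associative and unital over a commutative ring $k$, and all
fields are $k$-algebras. A progenerator is a finitely generated projective
generator. For an object $G$ in an additive category, $\add G$ is the class of
direct summands of finite direct sums of copies of $G$.

\section{Preliminaries}

\subsection{Hopf algebroids and their subalgebroids}

We use left bialgebroids $(H,L,s,t,\gamma,\pi)$ as in (\cite{B}, Definition
2.1), with $L\neq 0$, and write $\gamma(h)=h\di\ot h\dii$. Every left
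$H$-module $X$ is an $L$-$L$ bimodule via $l\cdot x\cdot l'=s(l)t(l')x$. The
left and right $L$-module structures of $H$ itself are always meant in this
sense. An unadorned $\ot$ stands for $\ot_L$, except in Section
\ref{sec:counter}. The left $H$-modules form a monoidal category with unit $L$
and with the action $h(x\ot y)=h\di x\ot h\dii y$ on $X\ot Y$.

\begin{defi}\rm \label{hgd}
(\cite{BSz}, Definition 4.1.) A {\em Hopf algebroid with bijective antipode}
is a left bialgebroid $H$ with an algebra anti-automorphism $S$ such that
$S\circ t=s$ and, for all $h\in H$,
\begin{align}
S(h\di)\di h\dii\ot S(h\di)\dii&=1\ot S(h),\label{ax1}\\
S^{-1}(h\dii)\di\ot S^{-1}(h\dii)\dii h\di&=S^{-1}(h)\ot 1.\label{ax2}
\end{align}
We call it a {\em finite Hopf algebroid} if $H$ is finitely generated and
projective as a left and as a right $L$-module. It is {\em free of rank $d$}
if both modules are free of rank $d$.
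\end{defi}

Applying $S$, one sees that $H$ is then finitely generated and projective also
under right multiplication by $s(L)$ and by $t(L)$. By (\cite{BSz},
Proposition 4.2), these are the finitely generated projective Hopf algebroids
with bijective antipode which are studied in \cite{B}.

\begin{defi}\rm \label{sub}
A {\em Hopf subalgebroid} of a finite Hopf algebroid $H$ over $L$ is a finite
Hopf algebroid $K$ over $L$, together with an inclusion of algebras
$K\subseteq H$ which respects $s,t,\gamma,\pi$ and $S$, such that $\Hb:=H/K$
is projective as a left and as a right $L$-module.
\end{defi}

The condition on $\Hb$ is automatic if $L$ is semisimple. It is necessary for
$H$ to be a progenerator over $K$, because of the following standard fact. If
a ring $\Gamma$ is a generator as a left module over a subring $\Lambda$, then
$\Lambda$ is a direct summand of this module. Indeed, if $\sum f_i(x_i)=1$ for
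$\Lambda$-linear maps $f_i:\Gamma\to\Lambda$, then $x\mapsto \sum f_i(xx_i)$
is a retraction.

\subsection{Tensor identities}

We write $\ot_s$ and $\ot_t$ for tensor products over $L$ and $L^{op}$, in
which the $H$-modules involved are restricted along $s$ and along $t$,
respectively. A left $L$-module $V$ is a right $L^{op}$-module, and
\begin{equation}\label{flip}
V\ot_t X\simeq X\ot V
\end{equation}
for any left $H$-module $X$. A {\em right} $H$-module $N$ is always regarded
as a left $L$-module via $l\cdot n=n\,t(l)$. This applies in particular to the
induced module $V\ot_t H$.

For a Hopf algebroid with bijective antipode both Galois maps are bijective
(\cite{BSz}, Proposition 4.2; see also \cite{Sch:duals} and \cite{BLV},
Section 7). Thus for every left $H$-module $X$ there are isomorphisms of left
$H$-modules
\begin{align}
H\ot_t X&\to H\ot X, & h\ot x&\mapsto h\di\ot h\dii x,\label{alpha}\\
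H\ot_s X&\to X\ot H, & h\ot x&\mapsto h\di x\ot h\dii .\label{beta}
\end{align}
For a right $L$-module $W$, the natural map
\begin{equation}\label{alphaW}
H\ot_t(W\ot X)\to (H\ot_t W)\ot X,\qquad
h\ot (w\ot x)\mapsto (h\di\ot w)\ot h\dii x
\end{equation}
is bijective too. Indeed, both sides preserve colimits in $W$, and for $W=L$
it is \eqref{alpha}. Finally, \eqref{alpha} identifies the dual
$X^\vee:=\Hom_L(X_L,L_L)$ with $\Hom_H(H\ot X,L)$. So $X^\vee$ is a left
$H$-module, in a way which extends its usual left $L$-module structure.

\subsection{Finite dimensional modules}

By a {\em finite dimensional module} over an algebra $\Lambda$ we mean a
module over $\Lambda\ot_k F$, for some field $F$, which has finite dimension
over $F$. Dimensions, duals $V^*$, submodules and composition factors of such
modules are taken over $F$.

We need Posner's theorem in its central form (\cite{McR}, Section 13.6). If
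$\Lambda$ is a prime ring with a polynomial identity, then inverting its
non-zero central elements gives a simple algebra which is finite dimensional
over its center.

\section{The base of a finite bialgebroid}\label{sec:base}

A ring $\Lambda$ satisfies the left {\em strong rank condition} if there is no
injective map of left modules $\Lambda^{n+1}\to \Lambda^n$ for any $n$. Our
finiteness condition on the base is the following.
\begin{itemize}
\item[(SR)] Every prime factor ring of $L$ satisfies the left or the right
strong rank condition.
\end{itemize}
It holds if $L$ is left or right noetherian or satisfies a polynomial
identity, since the prime factors then have finite uniform dimension on one
side. It holds also if $L$ is an algebra over a field whose finitely generated
subalgebras have subexponential growth. Indeed, an injective matrix
$\Lambda^{n+1}\to\Lambda^n$ with entries in a finite dimensional subspace $V$
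forces $(n+1)\dim V^j\le n\dim V^{j+1}$ for all $j$.

Let $\St_n=\sum_\sigma \operatorname{sgn}(\sigma)\,x_{\sigma(1)}\cdots
x_{\sigma(n)}$ be the standard polynomial.

\begin{prop}\label{PI}
Let $H$ be a left bialgebroid over $L$ which is projective and generated by
$m$ elements, both as a left and as a right $L$-module. Put $n=m^2+1$.

{\em (1)} A prime factor ring of $L$ which satisfies the left or the right
strong rank condition satisfies the identity $\St_n$.

{\em (2)} If $L$ satisfies {\em (SR)}, then every prime factor ring of $H$
satisfies $\St_n$.
\end{prop}

\pr (1) Let $\bar L=L/\p$ be the factor ring. Passing to the co-opposite
bialgebroid if necessary, we may assume the left condition. Put
$X=H/s(\p)H$. This is a left $\bar L$-module which embeds in $\bar L^m$. It is
also a right $L$-module, via left multiplication by $t$, and a right
$H$-module. The three actions commute.

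The left $\bar L$-module of right $L$-linear maps $H\to X$ embeds in $X^m$,
hence in $\bar L^{m^2}$. For each $h\in H$ it contains the map
$x\mapsto xh+s(\p)H$. Take $h_1,\dots,h_n\in H$, and let $\rho_i$ be the
operator of right multiplication by $h_i$ on $X$. By the strong rank condition
there are $a_i\in\bar L$, not all zero, such that $\sum a_i\rho_i=0$ on $X$.
Say $a_1\ne0$. The $a_i$ commute with the $\rho_j$, and $\St_n$ is multilinear
and alternating. Therefore
$$0=\St_n\Big(\sum a_i\rho_i,\rho_2,\dots,\rho_n\Big)
=a_1\St_n(\rho_1,\dots,\rho_n).$$
So $a_1$ annihilates the left submodule $X\St_n(h_1,\dots,h_n)$ of
$\bar L^m$. Since $\bar L$ is prime, this submodule is zero. That is,
\begin{equation}\label{stH}
H\,\St_n(h_1,\dots,h_n)\subseteq s(\p)H.
\end{equation}
Taking $h_i=s(l_i)$ and applying $\pi$, we obtain
$\St_n(l_1,\dots,l_n)\in\p$.

(2) By part (1), all prime factors of $L$ satisfy a polynomial identity, hence
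the left strong rank condition. So \eqref{stH} holds for every prime ideal
$\p$. Right multiplication embeds $H$ in a corner of the matrix ring $M_m(L)$.
By \eqref{stH}, it takes $w=\St_n(h_1,\dots,h_n)$ to a matrix with entries in
the prime radical of $L$. Such a matrix lies in the prime radical of $M_m(L)$,
so it is strongly nilpotent. Then $w$ is strongly nilpotent in $H$, and it
belongs to every prime ideal of $H$. \qed

The prime radical of a one-sided noetherian ring is nilpotent. Thus if $L$ is
left or right noetherian, then $L$ itself satisfies a power of $\St_n$.

The next lemma is a fibrewise criterion for projectivity, of a kind familiar
over noetherian rings. We need it without chain conditions.

\begin{lemma}\label{fibre}
Let $\Lambda$ be an algebra whose prime factor rings satisfy polynomial
identities. Let
$$P_2\stackrel{a}{\longrightarrow}P_1\stackrel{b}{\longrightarrow}P_0
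\longrightarrow M\longrightarrow 0$$
be an exact sequence of left modules in which the $P_i$ are free of finite
rank. If $\Tor_1^\Lambda(N,M)=0$ for every finite dimensional right module
$N$, then $M$ is projective.
\end{lemma}

\pr Let $\cN$ be the set of endomorphisms of $P_1$ of the form $ag+g'b$. Since
$ba=0$, it is closed under addition and composition. It suffices to show that
$1\in\cN$, because then $b=bg'b$ for some $g'$.

Call an ideal of $\Lambda$ {\em good} if it contains the matrix entries of
$1-u$ for some $u\in\cN$. If the zero ideal is not good, then by Zorn's lemma
there is an ideal $\p$ which is maximal among those that are not good. The
identity $(1-u)(1-u')=1-(u+u'-uu')$ shows that a product of good ideals is
good. So $\p$ is prime. From now on we reduce all matrices modulo $\p$.

Let $Q$ be the central localization of $\Lambda/\p$. It is a finite
dimensional $\Lambda$-module, so $Q\ot_\Lambda P_\bullet$ is exact in degree
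one. As $Q$ is semisimple, it is split exact there. Clearing denominators, we
find a central element $c\neq0$ of $\Lambda/\p$ with $c\cdot 1=ag+g'b$. By the
maximality of $\p$ we can also write $1=u+c^2w$, with $u\in\cN$ and some
matrix $w$. Then $c^2\,bwa=b(1-u)a=0$, and so $bwa=0$. It follows that
$$c^2w=(ag+g'b)\,w\,(ag+g'b)\in\cN.$$
Thus $1\in\cN$ modulo $\p$, which is a contradiction. \qed

\section{A Nichols-Zoeller type theorem for Hopf algebroids}\label{sec:NZ}

Throughout this section $H$ is a finite Hopf algebroid over $L$ and $K$ is a
Hopf subalgebroid. Let $\cP$ be the class of left $K$-modules which are
finitely generated and projective as left and as right $L$-modules. It
contains $K$, $H$ and $\Hb$, and it is closed under $\ot$.

\begin{lemma}\label{proj}
Let $X,Y\in\cP$. If $P$ is a finitely generated projective left $K$-module,
then so is $X\ot P\ot Y$. Moreover, the sequence
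\begin{equation}\label{ses}
0\to X\ot K\ot Y\to X\ot H\ot Y\to X\ot\Hb\ot Y\to0
\end{equation}
is exact.
\end{lemma}

\pr By the identities \eqref{alpha} and \eqref{beta} for $K$, the modules
$K\ot Y$ and $X\ot K$ belong to $\add K$. This gives the first claim. The
second one holds because $X$ is flat on the right and $Y$ is flat on the left.
\qed

\begin{defi}\rm
The {\em order} of a finite dimensional left $L$-module $V$, with respect to
$H$, is
$$\omega(V)=\limsup_{n\to\infty}\big(\dim H^{\ot n}\ot V\big)^{1/n}.$$
We call $H$ {\em homogeneous} if, for every simple finite dimensional $V$, all
composition factors of the left $L$-module $V\ot_t H$ have order $\omega(V)$.
\end{defi}

If $V\ne0$ then $1\le\omega(V)<\infty$, since $H$ is finitely generated and
$\pi:H\to L$ is a surjective bimodule map. The functor $H\ot-$ is exact, so
$\omega(V)$ is the largest order of a composition factor of $V$.

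\begin{lemma}\label{order}
Let $V$ be a non-zero finite dimensional left $L$-module.

{\em (1)} $\omega(V\ot_tH)=\omega(V)$.

{\em (2)} If $V$ is simple, then every non-zero quotient $V'$ of the
$L$-module $V\ot_tH$ has order $\omega(V)$.

{\em (3)} $\limsup_n(\dim\Hb^{\ot n}\ot V)^{1/n}\le\omega(V)-1$.
\end{lemma}

\pr Put $X=H^{\ot n}$.

(1) By \eqref{flip} and \eqref{alpha},
$$X\ot(V\ot_tH)\simeq V\ot_tH\ot_tX\simeq V\ot_t(H\ot X)\simeq
H^{\ot(n+1)}\ot V.$$

(2) We have $\omega(V')\le\omega(V)$ by part (1). For the converse, extend
scalars so that $k$ is the field of definition of $V$. Put $W=V'^*$, which is
a right $L$-module, and $Y=H\ot_tW$. The quotient map defines a non-zero
functional on $V\ot_tH\ot_tW\simeq Y\ot V$. This is the same as a non-zero map
of right $L$-modules $Y\to V^*$, which is onto because $V$ is simple. Now
$(X\ot V)^*\simeq V^*\ot X^\vee$, and similarly for $V'$. Let $m$ be a number
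of generators of $H$ under right multiplication by $t(L)$. Applying
\eqref{alphaW} to the $H$-module $X^\vee$, we obtain
$$\dim X\ot V\le\dim Y\ot X^\vee=\dim H\ot_t(W\ot X^\vee)
\le m\dim W\ot X^\vee=m\dim X\ot V'.$$

(3) The bimodule $H$ has a filtration with the factors $\Hb$, $L$ and
$\ker\pi|_K$. Each of them is projective as a right module. Put
$a_j=\dim\Hb^{\ot j}\ot V$. Expanding $H^{\ot n}$ and keeping only the terms
built from the first two factors gives
$\dim H^{\ot n}\ot V\ge\sum_j\binom nj a_j$. Hence for $0<x<1/\omega(V)$ the
series
$$\sum_n x^n\sum_j\binom nj a_j=\frac1{1-x}\sum_ja_j\Big(\frac x{1-x}\Big)^j$$
converges. So $\limsup a_j^{1/j}\le 1/x-1$ for all such $x$. \qed

The following estimate holds for every finite Hopf algebroid, with no
condition on the base.

\begin{prop}\label{drop}
Let $N$ be a non-zero finite dimensional right $K$-module and put
$T=\Tor_1^K(N,H)$. The right $H$-module $T$ is a subquotient of
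$N\ot_tH\ot_tH$, and
$$\omega(T)\le\omega(N)-1.$$
\end{prop}

\pr Put $V=N\ot_tK$. It is a non-zero submodule of $N\ot_tH$, so
$\omega(V)\le\omega(N)$ by Lemma \ref{order} (1). For $X\in\cP$ the action of
$K$ gives an exact sequence
\begin{equation}\label{syz}
0\to\Omega X\to K\ot_tX\to X\to0.
\end{equation}
Its middle term is a projective $K$-module, and it splits over $t(L)$. Thus
$\Tor_1^K(N,X)$ is a submodule of $N\ot_K\Omega X$, which is a quotient of
$N\ot_t\Omega X\subseteq V\ot_tX$. This description is natural in $X$. For
$X=H$ it proves the first claim. In general it gives
\begin{equation}\label{bound}
\dim\Tor^K_1(N,X)\le\dim X\ot V.
\end{equation}

By \eqref{alpha} we have $H^{\ot(n+1)}\simeq H\ot_tH^{\ot n}$, and $H^{\ot n}$
is projective over $t(L)$. Therefore
$$\Tor^K_1(N,H^{\ot(n+1)})\simeq T\ot_tH^{\ot n}\simeq H^{\ot n}\ot T.$$
The first term of \eqref{ses} is projective, so $\Tor_1^K(N,-)$ turns the
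surjection in \eqref{ses} into an injection. Replacing the factors $H$ by
$\Hb$ one at a time, we embed $\Tor^K_1(N,H^{\ot(n+1)})$ in
$\Tor^K_1(N,\Hb^{\ot(n+1)})$. Together with \eqref{bound} this yields
$$\dim H^{\ot n}\ot T\le\dim\Hb^{\ot(n+1)}\ot V.$$
The estimate now follows from Lemma \ref{order} (3). \qed

\begin{prop}\label{homog}
A finite Hopf algebroid $H$ over $L$ is homogeneous in each of the following
cases.

{\em (a)} $H^a\simeq L^b$ as right $L$-modules for some $a,b\geq 1$. This
holds if $H$ is free, and so whenever $L$ is local.

{\em (b)} $L$ is an Azumaya algebra over its center, for instance a
commutative ring. The center is not required to be central in $H$.

{\em (c)} $k$ is an algebraically closed field, $\dim_kL<\infty$, and $L$ has
no idempotent ideal $0\ne I\ne L$ with $s(I)H+Ht(I)\subseteq t(I)H$.
\end{prop}

\pr (a) Every non-zero finite dimensional module has order $b/a$.

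(b) For every field $F$, the algebra $L\ot_kF$ is Azumaya over its center. A
finite dimensional module is the direct sum of its primary components over the
center, and each component has only one composition factor up to isomorphism.
So every composition factor of a module is a quotient of it, and Lemma
\ref{order} (2) applies.

(c) All simple modules are defined over $k$. Let $c$ be the largest of their
orders. The finite dimensional modules of order less than $c$ form a proper
Serre subcategory. Hence they are precisely those annihilated by some
idempotent ideal $I\ne0$. Together with $V=L/I$, the modules $H\ot V$ and
$V\ot_tH$ have order less than $c$, so $I$ annihilates them. Both are equal to
$H/t(I)H$, on which $L$ acts by left multiplication by $s$ and by right
multiplication by $t$, respectively. Thus $s(I)H+Ht(I)\subseteq t(I)H$. By
assumption $I=L$, which means that all simple modules have order $c$. \qed

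We can now prove our main positive result. Note that (SR) is automatic in
cases (b) and (c) above.

\begin{theorem}\label{main}
Let $H$ be a homogeneous finite Hopf algebroid over an algebra $L$ which
satisfies {\em (SR)}, and let $K$ be a Hopf subalgebroid.

{\em (1)} $H$ is a progenerator, both as a left and as a right $K$-module.

{\em (2)} If $H$ and $K$ are free over $L$, of ranks $d$ and $e$, then $e$
divides $d$.

{\em (3)} If in addition $L$ is artinian, then $H$ is a free left and right
$K$-module of rank $d/e$.
\end{theorem}

\pr The antipode is an anti-automorphism of $H$ which preserves $K$. So it is
enough to consider left $K$-modules.

(1) Let $N$ be a simple finite dimensional right $K$-module and let $V$ be a
simple $L$-submodule of it. Then $N$ is a quotient of
$V\ot_tK\subseteq V\ot_tH$. By homogeneity, all composition factors of the
$L$-module $N$ have order $\omega(V)$. Using homogeneity twice more, the same
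is true for $N\ot_tH\ot_tH$. By Proposition \ref{drop}, the composition
factors of $\Tor_1^K(N,H)$ occur in this module and have order at most
$\omega(V)-1$. Therefore $\Tor_1^K(N,H)=0$. By induction on the length, this
holds for all finite dimensional $N$.

The sequence \eqref{syz} can be formed for every $K$-module $X$ which is
finitely generated and projective over $t(L)$, and then $\Omega X$ has the
same property. So $H$ has a resolution by finitely generated projective
$K$-modules, and hence one by free modules of finite rank. By Proposition
\ref{PI} (2) for $K$, Lemma \ref{fibre} applies. We conclude that $H$ is a
finitely generated projective $K$-module.

Now $H\ot\Hb$ is projective by Lemma \ref{proj}. Hence $H\ot K$ is a direct
summand of $H\ot H\simeq H\ot_tH$, which lies in $\add H$. On the other hand,
$H\ot K\simeq K\ot_sH$ has $K$ as a direct summand, because $\pi$ is a left
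$L$-linear retraction of $s:L\to H$. So $H$ is a generator.

(2) By part (1) and the remark after Definition \ref{sub}, we have
$H\simeq K\oplus\Hb$ as left $K$-modules. Consequently
$$H^{\ot(n+1)}\simeq\Hb^{\ot(n+1)}\ \oplus\
\bigoplus_{j=0}^n\Hb^{\ot j}\ot K\ot H^{\ot(n-j)}.$$
By \eqref{alpha}, the left hand side is $H^{d^n}$, and
$K\ot H^{\ot(n-j)}\simeq K^{d^{n-j}}$. Let $N$ be a finite dimensional right
$K$-module. By \eqref{beta},
$$N\ot_K(\Hb^{\ot j}\ot K)\simeq N\ot_s\Hb^{\ot j}.$$
This space has dimension $(d-e)^j\dim N$, and $N\ot_K\Hb^{\ot j}$ is a
quotient of it. Thus
$$d^n\dim N\ot_KH=\sum_{j=0}^n(d-e)^jd^{n-j}\dim N+O((d-e)^{n+1}).$$
Dividing by $d^n$ and letting $n$ tend to infinity, we obtain
\begin{equation}\label{index}
\dim N\ot_KH=\frac de\,\dim N.
\end{equation}
Since $N\ot_KH$ is again a finite dimensional right $K$-module,
$(d/e)^i\dim N$ is an integer for every $i\ge 0$. By Proposition \ref{PI}, any
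simple factor ring of $K$ provides a non-zero $N$. So $d/e$ is an integer.

(3) The ring $K$ is artinian, and by Proposition \ref{PI} each of its simple
factor rings is finite dimensional over its center. A finitely generated
projective left $K$-module $P$ is therefore determined by the numbers
$\dim N\ot_KP$, where $N$ runs through the simple right modules. By
\eqref{index}, these numbers agree for $H$ and $K^{d/e}$. \qed

\begin{rem}\rm
For left $K$-modules, the antipode entered only through the identities
\eqref{alpha} and \eqref{beta} and the finiteness of $H$ under right
multiplication. We do not know whether (SR) can be dropped from the theorem
for free Hopf algebroids. Homogeneity cannot be dropped, as we show next.
\end{rem}

\section{A counterexample}\label{sec:counter}

In this section $k$ is a field, and $\ot$ denotes the monoidal product of the
category under consideration.

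Let $\mathcal C$ be an additive $k$-linear monoidal category and let
$(G,\mu,\eta,\delta,\epsilon)$ be a Frobenius algebra in it. We say that $G$
is {\em absorbing} if, for every object $X$, we have $X\ot G\in\add G$ as
right $G$-modules and $G\ot X\in\add G$ as left $G$-modules. Put
$\Phi(X)=\Hom(G,X)$, and define the convolution
$$x*y=(x\ot y)\circ\delta\in\Phi(X\ot Y)\qquad
\text{for } x\in\Phi(X),\ y\in\Phi(Y).$$
Then $L=\Phi(\mathbf 1)$ is an algebra with unit $\epsilon$, and each
$\Phi(X)$ is an $L$-$L$ bimodule. The algebra $H_G=\End(G)^{op}$ acts on
$\Phi(X)$ by $h\cdot x=x\circ h$.

The next lemma is an instance of the construction of B\"ohm and Szlach\'anyi
\cite{BSz:abs} for Frobenius $1$-morphisms of depth two. They show also that
the result is a Frobenius Hopf algebroid. We include a proof because we need
the structure maps.

\begin{lemma}\label{HG}
If $G$ is absorbing, then convolution gives isomorphisms
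$\Phi(X)\ot_L\Phi(Y)\simeq\Phi(X\ot Y)$. The algebra $H_G$ is a finite Hopf
algebroid over $L$, with
$$s(l)=l*\id,\qquad t(l)=\id*\,l,\qquad h\di*h\dii=\delta\circ h,\qquad
\pi(h)=\epsilon\circ h.$$
Its antipode is determined by $b\circ(S(h)\ot G)=b\circ(G\ot h)$, where
$b=\epsilon\circ\mu$. Furthermore, $\Phi$ is a strong monoidal functor to the
category of left $H_G$-modules.
\end{lemma}

\pr Modules over a Frobenius algebra are the same as comodules. The map
$x\mapsto(x\ot G)\delta$ identifies $\Phi(X)$ with the space
$\Hom^G(G,X\ot G)$ of right comodule maps. The left action of $L$ becomes
precomposition with the elements of $\End^G(G)$. As $X\ot G\in\add G$, the
left $L$-module $\Phi(X)$ is finitely generated and projective. By symmetry,
so is the right $L$-module. The map
$$\Hom^G(G,X\ot G)\ot_L\Hom^G(G,Z)\to\Hom^G(G,X\ot Z),\qquad
f\ot g\mapsto(X\ot g)\circ f$$
is bijective for $Z=G$, hence for $Z=Y\ot G$. In the latter case it is the
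convolution.

In particular, $\gamma(h)$ is well defined. It is the unique element of
$H_G\ot_LH_G$ such that
$$h\cdot(x*y)=(h\di\cdot x)*(h\dii\cdot y)$$
for all $X,Y$ and all $x\in\Phi(X)$, $y\in\Phi(Y)$. We also have
$s(l)\cdot x=l*x$, $t(l)\cdot x=x*l$ and $\pi(h)=h\cdot\epsilon$. The
bialgebroid axioms follow from this uniqueness, together with the
associativity and unitality of convolution. The same formulas show that $\Phi$
is strong monoidal.

Put $c=\delta\circ\eta$. The transposition $S$ is an anti-automorphism, and
$(G\ot S(h))c=(h\ot G)c$. Consider the bijection of $\Hom(G,G\ot G)$ given by
$$\varrho(f)=(b\ot G\ot G)(G\ot f\ot G)(G\ot c).$$
The Frobenius relations give $\varrho(\delta)=\delta$. Hence, for
$x,y,z\in\End(G)$,
\begin{equation}\label{rot}
\varrho\big((x\ot y)\,\delta\,z\big)=(y\ot S(z))\,\delta\,S(x),
\end{equation}
and also $S(t(l))=(l\ot G)\varrho(\delta)=s(l)$. Applying $\varrho$ and
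$\varrho^{-1}$ to the equality $(h\di\ot h\dii)\delta=\delta h$, we obtain
from \eqref{rot}
$$(h\dii\ot G)\,\delta\,S(h\di)=(G\ot S(h))\,\delta,\qquad
(G\ot h\di)\,\delta\,S^{-1}(h\dii)=(S^{-1}(h)\ot G)\,\delta.$$
These are the images of \eqref{ax1} and \eqref{ax2} under convolution. \qed

Let $U$ be a finite dimensional Hopf algebra which is not semisimple and has
only finitely many indecomposable modules. Such a $U$ exists over every field:
take the group algebra $kC_2$ in characteristic $2$, and Sweedler's four
dimensional Hopf algebra otherwise. Let $P$ be the direct sum of the
indecomposable $U$-modules, each taken once. Its endomorphism algebra
$\End_U(P)$ is the Auslander algebra of $U$.

\begin{theorem}\label{counter}
There is a finite dimensional Frobenius Hopf algebroid $H$ over the base
$\End_U(P)$, with a Frobenius Hopf subalgebroid $K$, such that $K$ is a direct
summand of the $K$-$K$ bimodule $H$ and $H$ has infinite flat dimension as a
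left and as a right $K$-module.
\end{theorem}

\pr We start with two Frobenius algebras in the category of finite dimensional
$U$-modules. The first is $E=\End_k(P)=P\ot P^*$. Duality permutes the
indecomposable modules, so $P\simeq P^*\simeq P^{**}$. An isomorphism
$P\simeq P^{**}$ gives a non-degenerate $U$-linear functional on $E$. The
second is the dual algebra $D=U^*$, with the action $(u\cdot f)(v)=f(vu)$.
Evaluation at a non-zero right integral of $U$ is a non-degenerate $U$-linear
functional on it. As a module, $D$ is free of rank one.

Let $U_1=U\ot_kU$, and let $U_2=U_1\rtimes C_2$, where the grouplike generator
$\sigma$ of $C_2$ interchanges the two factors. Write $\boxtimes$ for the
outer tensor product, and put
$$G_1=E\boxtimes D,\qquad G_2=(E\boxtimes D)\times(D\boxtimes E).$$
Then $G_i$ is a Frobenius algebra in the category of finite dimensional
$U_i$-modules. On $G_2$, the element $\sigma$ acts by the flip, and the
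Frobenius structure is the direct sum of those of the two factors.

Both algebras are absorbing. To see this, regard $U$ as the Hopf subalgebra
$U\ot1$ of $U_i$, and let $\Co(Y)=\Hom_U(U_i,Y)$ be the coinduction functor.
It is lax monoidal, and $G_i=\Co(E)$ as an algebra. For a $U_i$-module $X$,
the projection formula gives isomorphisms of right and of left $G_i$-modules,
respectively,
\begin{equation}\label{projf}
X\ot G_i\simeq\Co\big((X\ot P)\ot P^*\big),\qquad
G_i\ot X\simeq\Co\big(P\ot(P^*\ot X)\big).
\end{equation}
Every finite dimensional $U$-module lies in $\add P=\add P^*$. So both modules
in \eqref{projf} lie in $\add G_i$.

Put $K=H_{G_1}$ and $H=H_{G_2}$. The module $G_2$ is induced from $G_1$. Hence
restriction to $G_1$ identifies the base of $H$ with the base $L$ of $K$. Up
to passing to the opposite algebra, $L$ is the algebra of invariants of $G_1$,
that is, $\End_U(P)$. By duality this algebra is isomorphic to its opposite.
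Restriction also gives a decomposition
$$H=K\oplus K',\qquad K'=\Hom_{U_1}(E\boxtimes D,\,D\boxtimes E),$$
in which $f\in K$ corresponds to $f\times\sigma f\sigma^{-1}$. The Frobenius
structure of $G_2$ is a direct sum, so by the formulas of Lemma \ref{HG} the
inclusion $K\subseteq H$ respects $s,t,\gamma,\pi$ and $S$. The complement
$K'$ is a $K$-$K$ subbimodule. In particular $H/K$ is projective over $L$ on
both sides, and $K$ is a Hopf subalgebroid.

Finally, we have
$$K=\End_U(E)^{op}\ot_k\End_U(D)^{op},\qquad
K'=\Hom_U(E,D)\ot_k\Hom_U(D,E).$$
Thus $K$ is a free module over its subalgebra $\End_U(D)^{op}\simeq U$. As a
left module over this subalgebra, $K'$ is a non-empty direct sum of copies of
$\Hom_U(D,E)\simeq E$. The trivial module $k$ is a direct summand of $P$,
hence of $E$. It has infinite flat dimension, because $U$ is self-injective
and not semisimple. So the left $K$-module $H$ has infinite flat dimension.
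The antipode gives the same on the right. \qed

\begin{ex}\rm
In characteristic $2$ take $U=kC_2$. Then $P=k\oplus U$ and $E=k\oplus U^4$,
so that
$$\dim L=5,\qquad\dim K=41\cdot2=82,\qquad\dim H=82+9\cdot9=163.$$
For Sweedler's Hopf algebra the base has dimension $10$.
\end{ex}

The base in Theorem \ref{counter} satisfies (SR), so by Theorem \ref{main} the
Hopf algebroid $H$ is not homogeneous. The example was suggested by the cell
structure of finitary rigid monoidal categories \cite{MM}. The projective and
the non-projective summands of $P$ lie in different cells, a phenomenon which
has no counterpart among the projective objects of a finite tensor category.

\section{The Galois correspondence}\label{sec:Galois}

Let $H$ be a finite Hopf algebroid and let $A$ be a left $H$-module algebra,
with subalgebra of invariants $B=A^H$. The smash product $A\#H$ \cite{KSz} is
$A\ot H$ with the multiplication
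$$(a\#h)(a'\#h')=a(h\di a')\#h\dii h'.$$
Its left modules are the left $A$-modules in the monoidal category of
$H$-modules. One of them is $A$, and its endomorphisms are the right
multiplications by the elements of $B$.

We call $B\subset A$ a {\em faithfully flat $H$-Galois extension} if $A$ is a
right $B$-progenerator and the action map $A\#H\to\End_B(A)$ is bijective. By
Morita theory, this holds if and only if $A$ is an $A\#H$-progenerator. It is
the situation of (\cite{B}, Proposition 5.5), expressed in terms of actions
rather than coactions. The following theorem is a Hopf algebroid counterpart
of the correspondence of Chase and Sweedler \cite{ChSw}.

\begin{theorem}\label{galois}
Let $H$ and $L$ be as in Theorem \ref{main}. Let $B\subset A$ be a faithfully
flat $H$-Galois extension such that the unit map $L\to A$ is injective. For a
Hopf subalgebroid $K$ put $C=A^K$.

{\em (1)} $C\subset A$ is a faithfully flat $K$-Galois extension.

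{\em (2)} $C$ is a right $B$-progenerator.

{\em (3)} $K=\{\,h\in H\mid h(ac)=(ha)c\ \text{ for all } a\in A,\ c\in C\,\}$.

In particular, $K\mapsto A^K$ is an order reversing embedding of the set of
Hopf subalgebroids into the set of intermediate algebras.
\end{theorem}

\pr (1) The additive functor $A\ot-$, from $K$-modules to $A\#K$-modules,
takes $K$ to $A\#K$ and $H$ to $A\#H$. By Theorem \ref{main} (1), $A\#H$ is
therefore an $A\#K$-progenerator. Since $A$ is an $A\#H$-progenerator, it is
an $A\#K$-progenerator as well.

(2) By part (1), $A\in\add C$ and $C\in\add A$ as right $C$-modules, and hence
as right $B$-modules. As $A$ is a right $B$-progenerator, so is $C$.

(3) The elements of $K$ act by right $C$-linear maps. Conversely, let $h\in H$
act by a right $C$-linear map. By part (1) it acts as some element of $A\#K$.
The action of $A\#H$ is faithful, so $1\#h$ lies in $A\#K$. This means that
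$1\ot\bar h=0$ in $A\ot\Hb$, where $\bar h$ is the class of $h$. The map
$L\ot\Hb\to A\ot\Hb$ is injective, because $\Hb$ is projective. Thus $h\in K$.
\qed

\begin{ex}\rm
Part (1) fails for the pair $K\subseteq H$ of Theorem \ref{counter}. Let
$A=\Phi(G_2)$. Since $\Phi$ is monoidal, $A$ is an $H$-module algebra. As an
$H$-module it is the regular one, and its unit map is injective. We have
$A\#H\simeq\Phi(G_2\ot G_2)$, where $A$ acts through the first factor. The
left $G_2$-module $G_2\ot G_2$ lies in $\add G_2$. By \eqref{projf} it also
has $G_2$ as a direct summand, because the restriction of $G_2$ to $U$ has a
trivial direct summand. So $A$ is an $A\#H$-progenerator, and $A^H\subset A$
is a faithfully flat $H$-Galois extension.

On the other hand, $A\#K=A\ot K$ is a projective $K$-module by Lemma
\ref{proj}. If $A$ were projective over $A\#K$, then $A\simeq H$ would be
projective over $K$, contrary to Theorem \ref{counter}. Hence $A^K\subset A$
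is not a faithfully flat $K$-Galois extension.
\end{ex}

\end{document}
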